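\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\ux}{\underline{X}}
\newcommand{\rx}{\mathbb{R}[\underline{X}]}
\newcommand{\K}[1]{\mathcal{K}_{#1}}
\newcommand{\V}[1]{\mathcal{X}(#1)}
\newcommand{\M}[1]{\mathfrak{sp}(#1)}
\newcommand{\pos}[1]{\operatorname{Pos}(#1)}
\newcommand{\cl}[2]{\overline{#2}^{\,#1}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Carleman's condition and closures of $2d$-power modules]
{Application of Carleman's Condition to closures of $2d$-power modules in topological $\R$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
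\keywords{positivity, sums of $2d$-powers, Carleman's condition, seminorms, nuclear algebras, moment problem}
\subjclass[2020]{Primary 13J30, 44A60; Secondary 14P99, 46J05}

\begin{abstract}
Let $S$ be a $\sum A^{2d}$-module of a commutative unital $\R$-algebra $A$. Ghasemi, Kuhlmann and Marshall computed the closure of $S$ in every locally multiplicatively convex topology. We replace submultiplicativity by a quasi-analytic bound on the powers of a set of generators, for every $d\ge1$. The main step is a representation theorem: on a countably generated algebra, a linear functional which is non-negative on $S$ and satisfies Carleman's condition on the generators is given by a unique Radon measure, supported on the non-negativity set of $S$. Neither positivity on squares nor boundedness is assumed. There is a companion result for nuclear algebras. The growth condition is sharp: in a natural scale of weighted $\ell_1$-norms on polynomials, the sums of $2d$-powers are dense in the non-negative polynomials when the condition holds, and form a closed cone when it fails. This answers questions of Infusino and Kuhlmann and of Klep, Magron and Sch\"otz.
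\end{abstract}

\maketitle

\section{Introduction}

For $d\ge2$ the cone $\sum\rx^{2d}$ of sums of $2d$-powers in $\rx:=\R[X_1,\dots,X_n]$ is much smaller than the cone of sums of squares; it does not even contain $X_1^2$. Nevertheless the two cones have the same closure in the $\ell_1$-norm of the coefficients, namely the cone of polynomials non-negative on $[-1,1]^n$ \cite{BCR,GMW}. The general result behind this is due to Ghasemi, Kuhlmann and Marshall \cite[Theorems 3.7 and 5.4]{GKM}. If $\tau$ is a locally multiplicatively convex (lmc) topology on a commutative unital $\R$-algebra $A$, and $S$ is a $\sum A^{2d}$-module, then
\begin{equation}\label{formula}
\cl{\tau}{S}=\pos{\K{S}\cap\M{\tau}},
\end{equation}
where $\K{S}\cap\M{\tau}$ is the set of continuous real characters which are non-negative on $S$. The measures dual to \eqref{formula} all have compact support.

For $d=1$ one can go well beyond compact supports. By Nussbaum's theorem \cite{Nus}, a functional on $\rx$ which is non-negative on squares and satisfies Carleman's condition in each variable is a moment functional. The support of the measure was located by Lasserre \cite{Las2}, who deduced \eqref{formula} for finitely generated quadratic modules and an $\ell_1$-norm with factorial weights, and by Infusino, Kuna and Rota \cite[Theorem 4.1]{IKR}. Related closure results appear in \cite{Hen,KMS}, and infinite dimensional versions in \cite{BK,GKM2,IKKM1,IKKM3,Sch2}. All of this work depends on the Cauchy--Schwarz inequality. For $d\ge2$, the closure and representation results known to us, including the later ones in \cite{GIKM}, require an archimedean module or an lmc topology. Infusino and Kuhlmann ask how far this requirement can be relaxed, and in particular whether positivity on $2d$-powers still forces positivity on squares under a weaker hypothesis \cite[Questions 2.6, 2.9 and 2.10]{IK}.

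In this paper we show that Carleman's condition suffices for \textit{every} $d$, and that it marks the exact limit for \eqref{formula} among regularly weighted $\ell_1$-norms. For $d=1$ the results of Sections \ref{carleman}--\ref{nuclear} are variants of those just cited, so their novelty lies in the case $d\ge2$. The closedness result of Section \ref{weights} appears to be new for $d=1$ as well.

Section \ref{prelim} fixes notation and states the theorems of Jacobi and Carleman.

In Section \ref{positive} we find a substitute for the Cauchy--Schwarz inequality. Corollary \ref{holder} says that every functional which is non-negative on $2d$-powers satisfies H\"older's inequality with $p$ factors, up to a universal constant, whenever $4d$ divides $p$.

In Section \ref{carleman} we complete $A$ in the resulting seminorms and show that, under Carleman's condition, the completion is an algebra of measurable functions. Theorem \ref{moment} then extends Nussbaum's theorem and \cite[Theorem 4.1]{IKR} to $\sum A^{2d}$-modules. It also contains \cite[Corollary 3.8]{GKM} and the existence statement of \cite[Theorem 1.2]{IKKM2}. The idea of inverting the elements $1+x^2$ and passing to a ring of bounded fractions comes from the case $d=1$; see Marshall \cite{Mar} and Putinar and Vasilescu \cite{PV}.

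Section \ref{seminorms} contains the main closure result, Theorem \ref{main}. It includes \eqref{formula} for lmc topologies, and it does not require multiplication to be continuous. Corollary \ref{perturb} is a perturbative form of Jacobi's theorem for modules which need not be archimedean. It extends Lasserre's approximation theorem \cite{Las1} to higher powers.

In Section \ref{nuclear} we prove \eqref{formula} for nuclear algebras with enough quasi-analytic elements, together with a version of the theorem of Berezansky, Kondratiev and \v Sifrin for $\sum A^{2d}$-modules.

In Section \ref{weights} we prove the dichotomy for weighted $\ell_1$-norms, Theorem \ref{dichotomy}. It shows that the exponent $t=2$ is the largest for which perturbations with coefficients $(k!)^{-t}$ turn all non-negative polynomials into sums of squares, a point left open in \cite[Section 1.1]{KMS}.

\section{Preliminaries}\label{prelim}

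Algebras are real, commutative and unital, and subalgebras and homomorphisms respect the unit. An algebra $A$ and an integer $d\ge1$ are fixed. We write $\V{A}$ for the space of homomorphisms $\alpha:A\to\R$ with the topology of pointwise convergence, and put $\hat a(\alpha):=\alpha(a)$.

A \textit{$\sum A^{2d}$-module} is a set $S\subseteq A$ which contains $1$ and is stable under addition and under multiplication by $2d$-th powers. It is a convex cone. The smallest one is the set $\sum A^{2d}$ of sums of $2d$-th powers, and we write
\[
a\preceq b\quad\text{if}\quad b-a\in\textstyle\sum A^{2d}.
\]
The module $S$ is \textit{archimedean} if $A=S+\R$. For $S\subseteq A$ and $K\subseteq\V{A}$ let
\[
\K{S}:=\{\alpha\in\V{A}:\alpha\ge0\text{ on }S\},\qquad
\pos{K}:=\{a\in A:\hat a\ge0\text{ on }K\}.
\]
The set of $\alpha\in\V{A}$ which are continuous for a seminorm $\rho$, or for a topology $\tau$, is denoted by $\M{\rho}$, or $\M{\tau}$.

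A linear functional $L:A\to\R$ is \textit{$2d$-positive} if $L\ge0$ on $\sum A^{2d}$. A Radon measure $\mu$ on $\V{A}$ \textit{represents} $L$ if every $\hat a$ is integrable and $L(a)=\int\hat a\,d\mu$. In series we use the convention $1/0=\infty$.

\begin{thm}[Jacobi]\label{jacobi}
If $S$ is an archimedean $\sum A^{2d}$-module, then $\K{S}$ is compact and every linear functional which is non-negative on $S$ is represented by a Radon measure on $\K{S}$.
\end{thm}
\begin{proof}
This is the dual form of \cite[Theorem 4]{J}; see \cite[Corollary 2.6]{GMW}.
\end{proof}

\begin{thm}[Carleman]\label{carl}
Two positive measures on $\R$ with the same finite moments $s_0,s_1,\dots$ are equal if $\sum_{k\ge1}s_{2k}^{-1/2k}=\infty$.
\end{thm}
\begin{proof}
See \cite[Chapter 4]{Sch1}.
\end{proof}

For a probability measure $\nu$ we denote by $\Leb^\omega(\nu)$ the Arens algebra $\bigcap_{p<\infty}\Leb^p(\nu)$, with the topology of all the $\Leb^p$-norms. It is complete and its multiplication is continuous.

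\section{$2d$-Positive Functionals}\label{positive}

We begin with two facts about forms. The second is classical and goes back to Hilbert; see \cite{Rez1}. The cone in the first is studied for $e=4$ in \cite{KV,Rez2}.

\begin{lemma}\label{interior}
Let $e\ge2$ be even.
\begin{enumerate}
\item[(i)] Among binary forms of degree $2e$, the form $X^{2e}+Y^{2e}$ is an interior point of the cone of sums of $e$-th powers of quadratic forms.
\item[(ii)] Among ternary forms of degree $e$, the form $(X^2+Y^2+Z^2)^{e/2}$ is an interior point of the cone of sums of $e$-th powers of linear forms.
\end{enumerate}
\end{lemma}
\begin{proof}
By finite dimensional separation, it is enough to show that a linear functional $\ell$ which is $\ge0$ on the cone and $\le0$ at the given form must vanish.

(i) Identify binary forms with polynomials in $t=Y/X$. Since $1$ and $t^{2e}$ lie in the cone, $\ell(1)=\ell(t^{2e})=0$. Suppose $\ell\ne0$ and let $k$ be least with $\ell(t^k)\ne0$, so $0<k<2e$. For $q$ of degree at most $2$, let $c_k(q)$ be the coefficient of $t^k$ in $q^e$. Then
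\[
\ell(t^k)\,c_k(q)=\lim_{\epsilon\downarrow0}\epsilon^{-k}\ell\bigl(q(\epsilon t)^e\bigr)\ge0 .
\]
We get a contradiction by showing that $c_k$ takes both signs. Since $c_k(t^2q(1/t))=c_{2e-k}(q)$, it suffices to show this for $1\le k\le e$. Put $h(s)=(1-s^2)^e$. By Taylor's formula, $c_k(1-(s+t)^2)=h^{(k)}(s)/k!$ for $s\in\R$. The polynomial $h^{(k)}$ is not zero, and its integral over $[-1,1]$ vanishes because $h^{(k-1)}(\pm1)=0$. So it takes both signs.

(ii) By rotation invariance, the given form is a positive multiple of the integral of $(u_1X+u_2Y+u_3Z)^e$ over the unit sphere. Hence $\ell$ vanishes on all these powers, and they span the space.
\end{proof}

Let $\PP:=\{4d,8d,12d,\dots\}$. In this section and the next, $C$ stands for a constant $\ge1$, not always the same, which depends only on $d$ and on the exponents from $\PP$ that are involved.

\begin{lemma}\label{order}
Let $p\in\PP$. In every algebra,
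\begin{enumerate}
\item[(i)] $\pm a_1\cdots a_p\preceq C(a_1^p+\dots+a_p^p)$;
\item[(ii)] $a^p\preceq Cf^p$ whenever $f^2=a^2+b^2+c^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply Lemma \ref{interior}(i) with $e=p/2$, a multiple of $2d$. For some $\epsilon>0$, the form $X^p+Y^p-\epsilon(X+Y)^p$ is a sum of $2d$-th powers. Thus $(a+b)^p\preceq C(a^p+b^p)$, and by iteration $(\pm a_1\pm\dots\pm a_p)^p\preceq C\sum a_i^p$. Now use $\pm u^p\preceq u^p$ in each term of the polarization identity
\[
2^p\,p!\;a_1\cdots a_p=\sum_{\eta\in\{\pm1\}^p}\eta_1\cdots\eta_p\,(\eta_1a_1+\dots+\eta_pa_p)^p .
\]
(ii) By Lemma \ref{interior}(ii), $(X^2+Y^2+Z^2)^{p/2}-\epsilon X^p$ is a sum of $p$-th powers for some $\epsilon>0$. Substitute $a,b,c$.
\end{proof}

Given a $2d$-positive functional $L$ and $p\in\PP$, put $|a|_p:=L(a^p)^{1/p}$.

\begin{crl}\label{holder}
If $L$ is $2d$-positive and $p\in\PP$, then
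\[
|L(a_1\cdots a_p)|\le C\,|a_1|_p\cdots|a_p|_p\qquad(a_1,\dots,a_p\in A).
\]
In particular, $L(1)=0$ only if $L=0$.
\end{crl}
\begin{proof}
Apply Lemma \ref{order}(i) to the elements $a_i/(|a_i|_p+\epsilon)$, apply $L$, and let $\epsilon\to0$. For the last statement take $a_2=\dots=a_p=1$.
\end{proof}

\textit{For the rest of this section and in Section \ref{carleman}, $L$ is $2d$-positive and $L(1)=1$.} Corollary \ref{holder} gives, for $q\le p$ in $\PP$,
\begin{equation}\label{estimates}
|L(a)|\le C|a|_p,\qquad |a|_q\le C|a|_p,\qquad |ab|_p\le C|a|_{2p}|b|_{2p}.
\end{equation}
We have no triangle inequality for $|\cdot|_p$, so we introduce
\[
\|a\|_p:=\sup\{|L(ab^{q-1})| : q\in\PP,\ q\le p,\ b\in A,\ |b|_q\le1\}.
\]
Taking $q=p$ and $b$ proportional to $a$ for the lower bound, and using Corollary \ref{holder} and \eqref{estimates} for the upper bound, we find
\begin{equation}\label{equivalent}
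|a|_p\le\|a\|_p\le C|a|_p .
\end{equation}
The $\|\cdot\|_p$ form an increasing sequence of seminorms. Let $\tau_L$ be the topology they define and $A_L$ the Hausdorff completion of $(A,\tau_L)$. By \eqref{estimates}, multiplication and $L$ extend continuously to $A_L$. By continuity $L$ is $2d$-positive on the algebra $A_L$, and \eqref{estimates} and \eqref{equivalent} hold there. We use the same letter for an element of $A$ and its image in $A_L$.

\begin{lemma}\label{monotone}
If $u,v\in\R[t]$ and $|u|\le|v|$ on $\R$, then $\|u(x)\|_p\le C\|v(x)\|_p$ for all $x\in A$ and $p\in\PP$.
\end{lemma}
\begin{proof}
The non-negative polynomial $v^2-u^2$ is a sum of two squares in $\R[t]$. Apply Lemma \ref{order}(ii) and \eqref{equivalent}.
\end{proof}

It is essential that this constant does not depend on the degrees of $u$ and $v$. The next lemma has a similar uniformity. For $x\in A$ and $k\ge1$ put
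\[
m_k(x):=L(x^{2dk})^{1/2dk},\qquad m_\infty(x):=\liminf_{k\to\infty}m_k(x).
\]

\begin{lemma}\label{almost}
Let $x\in A$. The numbers $m_k(x)$ are either all zero or all positive, and $m_k(x)\le Cm_l(x)$ for $1\le k\le l$, with $C$ depending only on $d$.
\end{lemma}
\begin{proof}
Let $s_k=L(x^{2dk})$. For $j,r\ge0$ apply Corollary \ref{holder}, with $p=4d$, to the $2d$-positive functional $a\mapsto L(x^{2dj}a)$, taking $2d$ factors equal to $1$ and $2d$ factors equal to $x^r$. This gives
\[
s_{j+r}\le C\sqrt{s_js_{j+2r}} .
\]
The case $r=1$ shows that if one of $s_1,s_2,\dots$ vanishes then all do. Suppose none does. The function $g(k)=\log s_k-\frac kl\log s_l$ on $\{0,\dots,l\}$ vanishes at both ends. Let its maximum $M$ be attained at $k_0$, and let $r=\min(k_0,l-k_0)$. One of $k_0\pm r$ is an endpoint, so
\[
M\le\log C+\tfrac12\bigl(g(k_0-r)+g(k_0+r)\bigr)\le\log C+\tfrac12M .
\]
Hence $s_k\le C^2s_l^{k/l}$ for $k\le l$. Take $2dk$-th roots.
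\end{proof}

\section{Functionals satisfying Carleman's Condition}\label{carleman}

\begin{dfn}
An element $x\in A$ is \textit{$L$-quasi-analytic} if
\[
\sum_{k=1}^\infty L(x^{2dk})^{-1/2dk}=\infty,
\]
and \textit{$L$-bounded} if $m_\infty(x)<\infty$.
\end{dfn}

Every $L$-bounded element is $L$-quasi-analytic. Both conditions involve only the values of $L$ on the powers $x^{2dk}$.

\begin{lemma}\label{invert}
If $x$ is $L$-quasi-analytic, then $1+x^2$ is invertible in $A_L$.
\end{lemma}
\begin{proof}
Write $m_k=m_k(x)$. By the first statement of Lemma \ref{almost} the series $\sum_k(1+m_k)^{-1}$ diverges. By the second, so does $\sum_k(1+m_{rk})^{-1}$ for each integer $r\ge1$.

Fix $p\in\PP$ and put $N_k=1+\|x^{2k}\|_{2p}^{1/2k}$. By \eqref{equivalent}, $N_k\le1+Cm_{rk}$ with $r=2p/d$, so $\sum1/N_k=\infty$. Let $M_k=N_k(1+\sum_{j\le k}1/N_j)$. Then $M_k\to\infty$, and $\sum1/M_k=\infty$ by the Abel--Dini theorem. The polynomials
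\[
W_n(t)=1+\sum_{k=1}^n\Bigl(\frac t{2M_k}\Bigr)^{2k}
\]
increase on $\R$ to an entire function $W$, and $\|W_n(x)\|_{2p}\le\|1\|_{2p}+1$. By \eqref{estimates} and \eqref{equivalent},
\[
\gamma:=\sup_n\|(1+x^2)W_n(x)\|_p<\infty .
\]

The functions $q/W$, $q\in\R[t]$, are dense in $C_0(\R)$. Indeed, let $\lambda=\lambda^+-\lambda^-$ be a finite signed measure annihilating them. The positive measures $W^{-1}\lambda^{\pm}$ have the same moments, and those of order $2k$ are at most $\|\lambda\|(2M_k)^{2k}$. Theorem \ref{carl} gives $\lambda=0$.

Given $\epsilon>0$, we can therefore choose $q\in\R[t]$ with $|(1+t^2)^{-1}-q|<\epsilon W$ on $\R$. Put $u=1-(1+t^2)q$. The sets
\[
\{t\in\R:|u(t)|\ge\epsilon(1+t^2)W_n(t)\}
\]
decrease, are compact for large $n$, and have empty intersection. So one of them is empty, and Lemma \ref{monotone} yields $\|u(x)\|_p\le C\gamma\epsilon$.

Thus for each $p\in\PP$ there is $q_p\in\R[t]$ with $\|1-(1+x^2)q_p(x)\|_p\le1/p$. As the seminorms increase, $(1+x^2)q_p(x)\to1$ in $\tau_L$. Since $|q_p-q_{p'}|\le|(1+t^2)(q_p-q_{p'})|$ on $\R$, Lemma \ref{monotone} shows that $(q_p(x))_p$ is a Cauchy sequence. Its limit in $A_L$ is the required inverse.
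\end{proof}

\begin{thm}\label{arens}
Suppose the $L$-quasi-analytic elements generate a $\tau_L$-dense subalgebra of $A$. Then there are a probability space $(Y,\nu)$ and an isomorphism of topological algebras $\pi:A_L\to\Leb^\omega(\nu)$ such that
\[
\forall a\in A_L\quad L(a)=\int\pi(a)\,d\nu .
\]
If $L\ge0$ on a $\sum A^{2d}$-module $S$, then $\pi(s)\ge0$ almost everywhere for each $s\in S$.
\end{thm}
\begin{proof}
For $L$-quasi-analytic $x\in A$ put $g_x=(1+x^2)^{-1}$ and $h_x=xg_x$. Let $B$ be the subalgebra of $A_L$ generated by all these elements.

We claim that $\sum B^{2d}$ is archimedean. Let $H$ be the set of $b\in B$ such that $n\pm b\in\sum B^{2d}$ for some $n>0$. It is a subalgebra, because the cone $\sum B^{2d}$ is closed under multiplication and
\[
2(mn\pm bc)=(m+b)(n\pm c)+(m-b)(n\mp c).
\]
The elements $u=2g_x-1$ and $v=2h_x$ satisfy $u^2+v^2=1$. Lemma \ref{order}, applied in $B$ with $p=4d$, gives $u^p\preceq C$ and $\pm u\preceq C(u^p+p-1)$. So $u\in H$, and likewise $v\in H$. Hence $H=B$, as claimed.

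By Theorem \ref{jacobi}, $L|_B$ is represented by a Radon probability measure $\nu$ on the compact space $Y=\V{B}$. For $b\in B$ and $p\in\PP$, $|b|_p$ is the $\Leb^p(\nu)$-norm of $\hat b$. The functions $\hat b$ are uniformly dense in $C(Y)$ by the Stone--Weierstrass Theorem, hence dense in $\Leb^\omega(\nu)$. In view of \eqref{equivalent}, $b\mapsto\hat b$ extends to an isomorphism $\pi$ of topological algebras from the closure $\overline B$ of $B$ in $A_L$ onto $\Leb^\omega(\nu)$. It carries $L$ to the integral.

Next we show that $\overline B=A_L$. It suffices to prove that each $L$-quasi-analytic $x\in A$ lies in $\overline B$. Write $g=g_x$, and define elements of $\overline B$ by
\[
\pi(b_0)=\mathbf 1_{\{\hat g=0\}},\qquad \pi(b_n)=\mathbf 1_{\{|\hat g|\ge1/n\}}/\hat g\quad(n\ge1).
\]
Then $gb_0=0$. As $g$ is invertible in $A_L$, we get $b_0=0$, that is, $\hat g\ne0$ almost everywhere. By dominated convergence $gb_n\to1$. Therefore $x=\lim xgb_n=\lim h_xb_n\in\overline B$.

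Finally let $s\in S$. The inequality $\int\phi^{2d}\pi(s)\,d\nu\ge0$ holds for $\phi\in\pi(A)$, and so by density for all $\phi\in\Leb^\omega(\nu)$. Take for $\phi$ the indicator function of $\{\pi(s)<0\}$.
\end{proof}

\begin{crl}\label{squares}
Assume the hypothesis of Theorem \ref{arens}.
\begin{enumerate}
\item[(i)] If $L\ge0$ on a $\sum A^{2d}$-module $S$, then $L(a^2s_1\cdots s_k)\ge0$ for all $a\in A$ and $s_1,\dots,s_k\in S$. In particular $L$ is non-negative on squares.
\item[(ii)] At most one Radon measure on $\V{A}$ represents $L$.
\end{enumerate}
\end{crl}
\begin{proof}
(i) is immediate from Theorem \ref{arens}. For (ii), let $\mu$ represent $L$. Then $|a|_p$ is the $\Leb^p(\mu)$-norm of $\hat a$, so $a\mapsto\hat a$ extends to a homomorphism $A_L\to\Leb^\omega(\mu)$ carrying $L$ to the integral. By Theorem \ref{arens}, $1+a^2$ is invertible in $A_L$ for every $a\in A$. Hence $L$ determines the $\mu$-integral of every polynomial in the functions $(1+\hat a^2)^{-1}$ and $\hat a(1+\hat a^2)^{-1}$, $a\in A$. These functions define a continuous injection $j$ of $\V{A}$ into a product of compact intervals. By the Stone--Weierstrass and Riesz Theorems, $L$ determines the Radon measure $j_*\mu$. So it determines $\mu(K)=j_*\mu(j(K))$ for every compact $K$, and hence $\mu$.
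\end{proof}

To move the measure from $Y$ to $\V{A}$ we need a common majorant for the generators.

\begin{lemma}\label{transfer}
In the situation of Theorem \ref{arens}, let $T=\{a\in A:\pi(a)\ge0\text{ a.e.}\}$ and let $G$ generate $A$. Suppose there are a measurable function $F:Y\to[0,\infty)$ and numbers $c_x\ge0$ such that $|\pi(x)|\le c_xF$ a.e., for each $x\in G$. Then $L$ is represented by a Radon measure concentrated on the union of the compact sets
\[
K_n=\{\alpha\in\K{T}:|\alpha(x)|\le nc_x\text{ for all }x\in G\},\qquad n\ge1 .
\]
\end{lemma}
\begin{proof}
Let $Y_n=\{n-1\le F<n\}$ and $T_n=\{a\in A:\pi(a)\ge0\text{ a.e.\ on }Y_n\}$. Every $\pi(a)$, $a\in A$, is essentially bounded on $Y_n$, so $T_n$ is an archimedean $\sum A^{2d}$-module. It contains $T$ and the elements $nc_x\pm x$, so $\K{T_n}\subseteq K_n$. By Theorem \ref{jacobi}, the functional $a\mapsto\int_{Y_n}\pi(a)\,d\nu$ is represented by a Radon measure $\mu_n$ on $K_n$ (take $\mu_n=0$ if $\nu(Y_n)=0$). The sum $\mu=\sum\mu_n$ is a Radon probability measure with $\int\hat a^2d\mu=L(a^2)<\infty$. So each $\hat a$ is integrable, and $\int\hat a\,d\mu=\sum_n\int_{Y_n}\pi(a)\,d\nu=L(a)$.
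\end{proof}

\begin{thm}\label{moment}
Let $S$ be a $\sum A^{2d}$-module and $L$ a linear functional with $L\ge0$ on $S$ and $L(1)=1$. Suppose $A$ is generated by a set of $L$-bounded elements together with at most countably many $L$-quasi-analytic elements. Then exactly one Radon measure $\mu$ on $\V{A}$ represents $L$, and
\[
\operatorname{supp}(\mu)\subseteq\{\alpha\in\K{S}:|\alpha(a)|\le m_\infty(a)\text{ for all }a\in A\}.
\]
\end{thm}
\begin{proof}
Theorem \ref{arens} applies. For $a\in A$, $m_k(a)$ is the $\Leb^{2dk}$-norm of $\pi(a)$, so $m_\infty(a)$ is the essential supremum of $|\pi(a)|$. Let $x_1,x_2,\dots$ be the generators which are not $L$-bounded. The function
\[
F=1+\sum_j2^{-j}\frac{|\pi(x_j)|}{1+\int|\pi(x_j)|\,d\nu}
\]
is integrable, so we may take it finite everywhere. The image of each generator is dominated by a multiple of $F$. Lemma \ref{transfer} gives a representing measure supported in the closed set $\K{T}$. The set $T$ contains $S$, and it contains $m_\infty(a)\pm a$ whenever $m_\infty(a)$ is finite. Uniqueness is Corollary \ref{squares}(ii).
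\end{proof}

\section{Carleman Seminorms and Topologies}\label{seminorms}

For an arbitrary seminorm $\rho$ on $A$ and $x\in A$, put
\[
\rho_k(x):=\rho(x^{2dk})^{1/2dk},\qquad\rho_\infty(x):=\liminf_{k\to\infty}\rho_k(x).
\]

\begin{dfn}
An element $x$ is \textit{$\rho$-quasi-analytic} if $\sum_k1/\rho_k(x)=\infty$, and \textit{$\rho$-bounded} if $\rho_\infty(x)<\infty$. We call $\rho$ a \textit{Carleman seminorm} if $A$ is generated by a set of $\rho$-bounded elements together with at most countably many $\rho$-quasi-analytic elements. A \textit{Carleman topology} is one defined by a directed family of Carleman seminorms. The generators may vary with the seminorm.
\end{dfn}

For a seminorm $\rho$ and a locally convex topology $\tau$ we set
\[
\sigma(\rho):=\{\alpha\in\V{A}:|\alpha(a)|\le\rho_\infty(a)\text{ for all }a\in A\},\qquad
\sigma(\tau):=\bigcup_\rho\sigma(\rho),
\]
the union being over the $\tau$-continuous seminorms. If $\rho\le c\rho'$ then $\sigma(\rho)\subseteq\sigma(\rho')$, so any directed family defining $\tau$ gives the same union.

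\begin{lemma}\label{lmc}
For every locally convex topology $\tau$ one has $\M{\tau}\subseteq\sigma(\tau)$. If $\tau$ is lmc, then it is a Carleman topology and $\M{\tau}=\sigma(\tau)$.
\end{lemma}
\begin{proof}
If $|\alpha|\le c\rho$, then $|\alpha(a)|\le c^{1/2dk}\rho_k(a)$ for all $k$, so $\alpha\in\sigma(\rho)$. An lmc topology is defined by a directed family of submultiplicative seminorms $\rho$, and these satisfy $\rho_\infty\le\rho$. So every element is $\rho$-bounded and every $\alpha\in\sigma(\rho)$ is $\rho$-continuous.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\tau$ be a Carleman topology on $A$ and $S$ a $\sum A^{2d}$-module. Then
\[
\pos{\K{S}\cap\sigma(\tau)}\subseteq\cl{\tau}{S}\subseteq\pos{\K{S}\cap\M{\tau}}.
\]
Consequently $S$, $\pos{\K{S}}$ and $\pos{\K{S}\cap\sigma(\tau)}$ have the same closure. If every character in $\K{S}\cap\sigma(\tau)$ is continuous, then
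\[
\cl{\tau}{S}=\pos{\K{S}\cap\M{\tau}}.
\]
\end{thm}
\begin{proof}
The second inclusion holds because its right side is closed and contains $S$. For the first, let $b\notin\cl{\tau}{S}$. The Hahn--Banach Theorem gives a continuous linear functional $L$ with $L\ge0$ on $S$ and $L(b)<0$. By Corollary \ref{holder} we may assume $L(1)=1$. There are a continuous Carleman seminorm $\rho$ and $c\ge1$ with $|L|\le c\rho$, whence
\begin{equation}\label{compare}
m_k(a)\le c^{1/2dk}\rho_k(a)\qquad(a\in A,\ k\ge1).
\end{equation}
So $\rho$-quasi-analytic elements are $L$-quasi-analytic, and $m_\infty\le\rho_\infty$. By Theorem \ref{moment}, $L$ is represented by a measure supported in $\K{S}\cap\sigma(\rho)$. As $L(b)<0$, the function $\hat b$ is negative somewhere on this set. The remaining statements follow from the two inclusions and from $S\subseteq\pos{\K{S}}\subseteq\pos{\K{S}\cap\sigma(\tau)}$.
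\end{proof}

In the next result the topology disappears from the statement. The seminorm in the proof is modelled on the one used for sums of squares in \cite[Section 3]{KMS}.

\begin{crl}\label{perturb}
Let $A$ be generated by $x_1,\dots,x_n$, let $M_k>0$ satisfy $\sum1/M_k=\infty$, and put
\[
\Theta_N=1+\sum_{i=1}^n\sum_{k=1}^N\Bigl(\frac{x_i}{M_k}\Bigr)^{2dk}.
\]
Let $S$ be any $\sum A^{2d}$-module and $a\in\pos{\K{S}}$. Then for every $\epsilon>0$ there is $N$ such that $a+\epsilon\Theta_N\in S$.
\end{crl}
\begin{proof}
The set $U=\{b\in A:\pm b\preceq\Theta_N\text{ for some }N\}$ is convex and symmetric. Every monomial is a product of $p$ factors from $\{1,x_1,\dots,x_n\}$ for some $p\in\PP$, so $U$ is absorbing by Lemma \ref{order}(i). Its Minkowski functional $\rho$ satisfies $\rho_k(x_i)\le M_k$, and is therefore a Carleman seminorm. By Theorem \ref{main} there is $s\in S$ with $\rho(s-a)<\epsilon$. Then $s-a\preceq\epsilon\Theta_N$ for some $N$, so $a+\epsilon\Theta_N\in s+\sum A^{2d}\subseteq S$.
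\end{proof}

\begin{rem}
(i) By Lemma \ref{lmc}, Theorem \ref{main} contains \cite[Theorems 3.7 and 5.4]{GKM}. For examples which are not lmc, let $\varphi\ne0$ be a submultiplicative seminorm on any algebra $B$, and put $\rho(\sum b_kX^k)=\sum k!\,\varphi(b_k)$ on $A=B[X]$. The elements of $B$ are $\rho$-bounded, while $X$ is $\rho$-quasi-analytic and not $\rho$-bounded. If $\alpha\in\sigma(\rho)$ then $|\alpha|\le\varphi$ on $B$, so $|\alpha|\le e^{|\alpha(X)|}\rho$ on $A$. Hence \eqref{formula} holds for all $d$ and $S$, with $\M{\rho}=\M{\varphi}\times\R$.

(ii) The last assertion of Theorem \ref{main} needs some hypothesis on characters. The Carleman norm $\int_0^1|f|$ on $\R[X]$ has no continuous character, yet $-1$ is not in the closure of $\sum\R[X]^{2d}$.

(iii) Countability cannot be dropped either. Let $A\subseteq\Leb^\omega[0,1]$ be generated by all $x$ such that $e^{c|x|}$ is integrable for some $c>0$. These generators are quasi-analytic for the $\Leb^1$-norm, and $-1$ is not in the closure of $\sum A^{2d}$. But $\V{A}=\emptyset$. Indeed, given a character $\alpha$, bisection produces nested intervals $E_j$ of length $2^{-j}$ with $\alpha(\mathbf 1_{E_j})=1$. Then $x=\sum_{j\ge1}\mathbf 1_{E_j}$ lies in $A$ and $x-j\mathbf 1_{E_j}$ is a square in $A$, so $\alpha(x)\ge j$ for all $j$.
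\end{rem}

\section{Nuclear Algebras}\label{nuclear}

Nuclearity can replace both the countability hypothesis and the hypothesis on characters. We use the following standard property \cite[III.7]{Scha}. A continuous linear map from a nuclear space $V$ to a Banach space has the form $v\mapsto\sum_j\lambda_j\phi_j(v)f_j$, where $\sum|\lambda_j|<\infty$, the functionals $\phi_j$ are equicontinuous, and the vectors $f_j$ are bounded.

\begin{thm}\label{BKS}
Let $A$ be generated by a subspace $V$ carrying a nuclear topology. Let $S$ be a $\sum A^{2d}$-module and $L$ a linear functional with $L\ge0$ on $S$ and $L(1)=1$. Assume that
\begin{enumerate}
\item[(1)] for each $p\in\PP$, the function $v\mapsto L(v^p)$ on $V$ is continuous at $0$;
\item[(2)] the $L$-quasi-analytic elements generate a $\tau_L$-dense subalgebra of $A$.
\end{enumerate}
Then exactly one Radon measure on $\V{A}$ represents $L$. It is concentrated on a $\sigma$-compact set of characters in $\K{S}$ which are continuous on $V$. Given \textup{(1)}, condition \textup{(2)} holds if the $L$-quasi-analytic elements of $V$ span a dense subspace of $V$.
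\end{thm}
\begin{proof}
By (1) and \eqref{equivalent}, the inclusion $V\to(A,\tau_L)$ is continuous. This proves the last statement, since the $\tau_L$-closure of a subalgebra is a subalgebra. It also shows that the map $\pi$ of Theorem \ref{arens} is continuous from $V$ to $\Leb^1(\nu)$. Write $\pi(v)=\sum\lambda_j\phi_j(v)f_j$ as above. Then $c_v=\sup_j|\phi_j(v)|$ defines a continuous seminorm on $V$, the function $F=\sum|\lambda_jf_j|$ is integrable, and $|\pi(v)|\le c_vF$ a.e. Apply Lemma \ref{transfer} with $G=V$, and Corollary \ref{squares}(ii).
\end{proof}

For $d=1$ this is a form of the theorem of Berezansky, Kondratiev and \v Sifrin; compare \cite{BK}, \cite[Theorem 6.1]{GIKM} and \cite{IKKM3}.

\begin{thm}\label{main2}
Let $\tau$ be a nuclear topology on $A$ for which multiplication is jointly continuous. Suppose that, for each continuous seminorm $\rho$, the $\rho$-quasi-analytic elements generate a $\tau$-dense subalgebra. Then $\cl{\tau}{S}=\pos{\K{S}\cap\M{\tau}}$ for every $\sum A^{2d}$-module $S$.
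\end{thm}
\begin{proof}
The inclusion $\subseteq$ is clear. Let $b\notin\cl{\tau}{S}$, and choose a continuous $L$ with $L\ge0$ on $S$, $L(1)=1$ and $L(b)<0$. The functions $a\mapsto L(a^p)$ are $\tau$-continuous, so $\tau_L$ is coarser than $\tau$. By \eqref{compare}, with $\rho=|L|$, the hypotheses of Theorem \ref{BKS} hold for $V=A$. So $L$ is represented by a measure concentrated on a subset of $\K{S}\cap\M{\tau}$, and $\hat b$ is negative somewhere on that set.
\end{proof}

\section{Weighted $\ell_1$-Norms}\label{weights}

Let $0<r_1\le r_2\le\cdots$ tend to infinity. Put $w_0=1$ and $w_k=r_k^k$, and define a norm on $\rx$ by
\[
\Bigl\|\sum_\beta f_\beta\ux^\beta\Bigr\|_w:=\sum_\beta|f_\beta|\,w_{|\beta|}.
\]
The function $\Omega(s):=\sup_{k\ge0}|s|^k/w_k$ is finite, at least $1$, and non-decreasing in $|s|$. We have
\begin{equation}\label{pointwise}
|f(t)|\le\|f\|_w\,\Omega(t_1)\cdots\Omega(t_n)\qquad(f\in\rx,\ t\in\R^n).
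\end{equation}
In particular, all characters of $\rx$ are continuous.

\begin{thm}\label{dichotomy}
Let $n,d\ge1$.
\begin{enumerate}
\item[(i)] If $\sum1/r_k=\infty$, then the $\|\cdot\|_w$-closure of every $\sum\rx^{2d}$-module $S$ is $\pos{\K{S}}$.
\item[(ii)] If $\sum1/r_k<\infty$, then $\sum\rx^{2d}$ is $\|\cdot\|_w$-closed.
\end{enumerate}
Hence, unless $n=d=1$, formula \eqref{formula} holds in this norm for all $\sum\rx^{2d}$-modules if and only if $\sum1/r_k=\infty$.
\end{thm}

The Poisson estimate used for (ii) is a vector-valued version of a classical argument in Bernstein's weighted approximation problem; see \cite[Chapter VI]{Koo}.

\begin{proof}
(i) For $\rho=\|\cdot\|_w$ we have $\rho_k(X_i)=r_{2dk}$, and $\sum_k1/r_{2dk}=\infty$ by monotonicity. Apply Theorem \ref{main}.

(ii) By monotonicity, $\log\Omega(s)=\sup_{k\ge1}k\log^+(|s|/r_k)\le\sum_k\log^+(|s|/r_k)$. Therefore
\begin{equation}\label{logint}
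\int_0^\infty\frac{\log\Omega(s)}{s^2}\,ds\le\sum_k\frac1{r_k}<\infty .
\end{equation}
Suppose $f_j=\sum_ip_{ji}^{2d}$ converges to $f\in\rx$, and put $\delta_j=\|f_j-f\|_w^{1/n}$. Let $P_j=(p_{ji})_i$, a polynomial map on $\cplx^n$ whose values we measure in the $\ell_{2d}$-norm $|\cdot|$. Thus $|P_j|^{2d}=f_j$ on $\R^n$. Choose $c\ge1$ and an integer $m\ge1$ such that $1+|f(t)|\le c\prod_l(1+t_l^2)^m$ on $\R^n$. By \eqref{pointwise},
\begin{equation}\label{real}
1+f_j(t)\le c\prod_{l=1}^n(1+t_l^2)^m\bigl(1+\delta_j\Omega(t_l)\bigr)\qquad(t\in\R^n).
\end{equation}

We first carry this bound into $\cplx^n$. For $\zeta\in\cplx$ let $\omega_\zeta$ be the probability measure on $\R$ with density $|\operatorname{Im}\zeta|/(\pi|s-\zeta|^2)$, or the point mass at $\zeta$ if $\zeta$ is real. The function $\log(1+|P_j|^{2d})$ is continuous, non-negative, subharmonic in each variable, and of logarithmic growth. By the Phragm\'en--Lindel\"of principle it is bounded in each variable by its Poisson integral, so
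\[
\log\bigl(1+|P_j(z)|^{2d}\bigr)\le\int_{\R^n}\log(1+f_j)\,d\omega_{z_1}\cdots d\omega_{z_n}\qquad(z\in\cplx^n).
\]
Let $R\ge2$ and $|\zeta|\le R$. Then
\[
\int\log(1+s^2)\,d\omega_\zeta(s)=\log\bigl((\operatorname{Re}\zeta)^2+(1+|\operatorname{Im}\zeta|)^2\bigr)\le2\log(1+R),
\]
and
\[
\int\log(1+\delta_j\Omega)\,d\omega_\zeta\le\log\bigl(1+\delta_j\Omega(2R)\bigr)+2R\int_{|s|\ge2R}\frac{\log(1+\delta_j\Omega(s))}{s^2}\,ds .
\]
The last bound tends to $0$ as $j\to\infty$, by \eqref{logint} and dominated convergence. Combining these estimates with \eqref{real}, and putting $D=mn$, we obtain
\[
\limsup_{j\to\infty}\ \max_{|z_1|,\dots,|z_n|\le R}|P_j(z)|\le c\,(1+R)^{D}\qquad\text{for every }R\ge2 .
\]

Now let $Q_j=(q_{ji})_i$ be obtained from $P_j$ by deleting all terms of degree greater than $D$. By Cauchy's estimates, for $t\in[-1,1]^n$,
\[
\limsup_{j\to\infty}|P_j(t)-Q_j(t)|\le c\,(1+R)^D\sum_{|\beta|>D}R^{-|\beta|}.
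\]
The right side tends to $0$ as $R\to\infty$. It follows that $\sum_iq_{ji}^{2d}\to f$ pointwise on $[-1,1]^n$, and hence coefficientwise, since the degrees are bounded. The cone of sums of $2d$-th powers of polynomials of degree at most $D$ is closed. Indeed, it is generated by the compact set $\{q^{2d}:\deg q\le D,\ \int_{[-1,1]^n}q^{2d}=1\}$, which lies in an affine hyperplane missing $0$. So $f\in\sum\rx^{2d}$.

For the final statement, note that $\sum\rx^{2d}\ne\pos{\R^n}$ unless $n=d=1$. This is shown by $X_1^2$ if $d\ge2$, and by the Motzkin polynomial if $n\ge2$.
\end{proof}

\begin{crl}\label{sharp}
If $d\ge2$ and $\sum1/r_k<\infty$, there is a $2d$-positive functional $L$ on $\R[X]$ with $|L(X^k)|\le r_k^k$ for all $k\ge1$ and $L(X^2)<0$.
\end{crl}
\begin{proof}
Separate $X^2$ from the closed cone $\sum\R[X]^{2d}$ by a functional of norm $1$.
\end{proof}

Corollaries \ref{squares}(i) and \ref{sharp} answer \cite[Questions 2.9 and 2.10]{IK}. In passing from $2d$-power modules to quadratic modules, lmc continuity can be weakened to Carleman's condition, and no bound $|L(X^k)|\le r_k^k$ with $r_k$ non-decreasing and $\sum1/r_k<\infty$ is enough. The last corollary settles the question from \cite[Section 1.1]{KMS}.

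\begin{crl}
Let $t>2$, and suppose $f\in\rx$ is not a sum of squares. Then there is $\epsilon>0$ such that, for every $N$, the polynomial
\[
f+\epsilon\sum_{k=0}^N\frac{(X_1^2+\dots+X_n^2)^k}{(k!)^t}
\]
is not a sum of squares.
\end{crl}
\begin{proof}
Take $r_k=k^s$ with $1<s<t/2$. The sums multiplying $\epsilon$ have $\|\cdot\|_w$-norm at most $1+\sum_{k\ge1}n^k(2k)^{2ks}(k!)^{-t}<\infty$, uniformly in $N$. By Theorem \ref{dichotomy}(ii), $f$ has positive distance from $\sum\rx^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} Yu.~M. Berezansky and Yu.~G. Kondratiev, \textit{Spectral Methods in Infinite-Dimensional Analysis}, Kluwer, 1995.

\bibitem{BCR} C. Berg, J.~P.~R. Christensen and P. Ressel, \textit{Positive definite functions on abelian semigroups}, Math. Ann. 223 (1976), 253--272.

\bibitem{GIKM} M. Ghasemi, M. Infusino, S. Kuhlmann and M. Marshall, \textit{Moment problem for symmetric algebras of locally convex spaces}, Integral Equations Operator Theory 90 (2018); arXiv:1507.06781.

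\bibitem{GKM} M. Ghasemi, S. Kuhlmann and M. Marshall, \textit{Application of Jacobi's representation theorem to locally multiplicatively convex topological $\R$-algebras}, J. Funct. Anal. 266 (2014); arXiv:1209.2966.

\bibitem{GKM2} M. Ghasemi, S. Kuhlmann and M. Marshall, \textit{Moment problem in infinitely many variables}, Israel J. Math. 212 (2016); arXiv:1409.5777.

\bibitem{GMW} M. Ghasemi, M. Marshall and S. Wagner, \textit{Closure of the cone of sums of $2d$-powers in certain weighted $\ell_1$-seminorm topologies}, Canad. Math. Bull. 57 (2014); arXiv:1109.0048.

\bibitem{Hen} D. Henrion, \textit{Density, determinacy, duality and a regularized moment-SOS hierarchy}, arXiv:2512.05612.

\bibitem{IK} M. Infusino and S. Kuhlmann, \textit{Infinite dimensional moment problem: open questions and applications}, Contemp. Math. 697 (2017), 187--201; arXiv:1610.01659.

\bibitem{IKKM1} M. Infusino, S. Kuhlmann, T. Kuna and P. Michalski, \textit{Projective limit techniques for the infinite dimensional moment problem}, arXiv:1906.01691.

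\bibitem{IKKM2} M. Infusino, S. Kuhlmann, T. Kuna and P. Michalski, \textit{An intrinsic characterization of moment functionals in the compact case}, arXiv:2204.05630.

\bibitem{IKKM3} M. Infusino, S. Kuhlmann, T. Kuna and P. Michalski, \textit{Moment problem for algebras generated by a nuclear space}, arXiv:2301.12949.

\bibitem{IKR} M. Infusino, T. Kuna and A. Rota, \textit{The full infinite dimensional moment problem on semi-algebraic sets of generalized functions}, J. Funct. Anal. 267 (2014); arXiv:1311.2175.

\bibitem{J} T. Jacobi, \textit{A representation theorem for certain partially ordered commutative rings}, Math. Z. 237 (2001), 259--273.

\bibitem{KMS} I. Klep, V. Magron and M. Sch\"otz, \textit{The effective Lasserre's perturbative Positivstellensatz}, arXiv:2603.13954.

\bibitem{Koo} P. Koosis, \textit{The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem{KV} T. Kowalczyk and J. Vill, \textit{On higher Pythagoras numbers of real polynomial rings}, arXiv:2311.07356.

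\bibitem{Las1} J.~B. Lasserre, \textit{A sum of squares approximation of nonnegative polynomials}, SIAM J. Optim. 16 (2006), 751--765.

\bibitem{Las2} J.~B. Lasserre, \textit{The $K$-moment problem for continuous linear functionals}, Trans. Amer. Math. Soc. 365 (2013), 2489--2504.

\bibitem{Mar} M. Marshall, \textit{Application of localization to the multivariate moment problem}, Math. Scand. 115 (2014), 269--286.

\bibitem{Nus} A.~E. Nussbaum, \textit{Quasi-analytic vectors}, Ark. Mat. 6 (1965), 179--191.

\bibitem{PV} M. Putinar and F.-H. Vasilescu, \textit{Solving moment problems by dimensional extension}, Ann. of Math. 149 (1999), 1087--1107.

\bibitem{Rez1} B. Reznick, \textit{Sums of even powers of real linear forms}, Mem. Amer. Math. Soc. 96 (1992), no.~463.

\bibitem{Rez2} B. Reznick, \textit{Blenders}, arXiv:1008.4533.

\bibitem{Scha} H.~H. Schaefer, \textit{Topological Vector Spaces}, Graduate Texts in Mathematics 3, Springer, 1971.

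\bibitem{Sch1} K. Schm\"udgen, \textit{The Moment Problem}, Graduate Texts in Mathematics 277, Springer, 2017.

\bibitem{Sch2} K. Schm\"udgen, \textit{On the infinite-dimensional moment problem}, Ark. Mat. 56 (2018); arXiv:1712.06360.

\end{thebibliography}

\end{document}
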